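\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\cBM}{c_{\mathrm{BM}}}
\newcommand{\cT}{c_{\mathrm T}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Quantum backflow]{A commutator method for quantum backflow\\ and Tsirelson's precession problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all positive eigenvalues of the Bracken--Melloy operator and their eigenfunctions. In particular, the maximal quantum backflow is determined by an explicit transcendental equation, and the optimal state is an explicit power series. The same method diagonalizes the operator of Tsirelson's precession problem. The proofs rest on a commutation relation with a second order differential operator, one of whose coefficients is adjusted to the eigenvalue.
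\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The backflow operator $B$ acts in the space $L^2(\R_+)$ by the formula
\begin{equation}\label{eq:B}
(B\psi)(x)=\int_0^\infty a(x,y)\psi(y)\,dy,\qquad a(x,y)=-\frac{\sin(x^2-y^2)}{\pi(x-y)} .
\end{equation}
A.~J.~Bracken and G.~F.~Melloy \cite{BM} introduced it to measure an effect noticed by G.~R.~Allcock \cite{Al}: a free quantum particle with positive momentum may become more likely to be found on the negative half-line. If $\psi$ is the suitably scaled momentum wave function, the gain of probability over a given time interval is $(B\psi,\psi)$. The largest possible gain is therefore the universal constant $\cBM=\sup\sigma(B)$.

The problem of finding this constant and the optimal state analytically goes back to \cite{BM}. M.~Penz, G.~Gr\"ubl, S.~Kreidl and P.~Wagner \cite{PG} showed that $B$ is bounded but not compact and obtained $\cBM\approx0.0384517$ by numerical extrapolation (see also \cite{EFV}). Another extrapolation, by C.~J.~Fewster and H.~J.~Kirk-Karakaya \cite{FK}, gave $0.0384506$. Trial functions imitating the optimal state were proposed in \cite{YH}. The best proven upper bound known to us, about $0.072$, is due to D.~Trillo, T.~P.~Le and M.~Navascu\'es \cite{TLN}.

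A related question was raised by B.~Tsirelson \cite{Ts}. The coordinate of a harmonic oscillator is measured at a moment chosen at random among three equally spaced moments of a period. Classically it is positive with probability at most $2/3$. Let $\chi$ be the indicator of $\R_+$ and $D=-id/dx$. The quantum maximum is $\cT=\sup\sigma(T)$, where
\[
T=\frac13\sum_{k=0}^2\chi\Big(x\cos\frac{2\pi k}3+D\sin\frac{2\pi k}3\Big)
\]
acts in $L^2(\R)$. L.~H.~Zaw and V.~Scarani \cite{ZS} proved that $0.709364\le\cT\le0.730822$ and conjectured that the lower bound is essentially the true value.

\medskip

{\bf 1.2.}
We solve both problems in terms of one function $\Delta$. For $\kappa\in\R$ put
\[
\gamma(z)=\frac{\Gamma((z+1)/2)}{\Gamma(z/2+1)},\qquad c_n=2^{-5/2}e^{\pi i/4}\gamma(n)^2\gamma(n-i\kappa),
\]
\begin{equation}\label{eq:h}
h_{-1}=0,\quad h_0=1,\quad h_{n+1}=h_{n-1}+\mu c_nh_n,\qquad \Delta(\kappa,\mu)=\lim_{n\to\infty}(h_n+h_{n+1}).
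\end{equation}
We show that the positive spectrum of $B$ consists of the simple eigenvalues $(e^{2\pi\kappa}-1)^{-1}$, where $(\kappa,\mu)$ runs over the positive solutions of the complex equation
\begin{equation}\label{eq:main}
\Delta(\kappa,\mu)+e^{\pi\kappa}\Delta(\kappa,-\mu)=0 .
\end{equation}
The eigenfunction is the entire solution of the equation $L\varphi=\mu\varphi$ for
\begin{equation}\label{eq:L}
L=-\frac d{dx}\,x\,\frac d{dx}-4x^3-4\kappa x .
\end{equation}
We also enumerate the solutions of \eqref{eq:main} and identify the one that gives $\cBM$. The operator $T$ is diagonalized completely; it corresponds to $\kappa=0$. As a consequence,
\begin{equation}\label{eq:num}
0.0384501<\cBM<0.0384510,\qquad 0.7093639<\cT<0.7093644 .
\end{equation}
This excludes the value of \cite{PG} and agrees with those proposed in \cite{FK} and \cite{ZS}. The constants are obtained from roots of explicit equations. We do not claim closed forms for them, and we do not study the continuous spectrum of $B$.

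The method is taken from D.~R.~Yafaev's paper \cite{Ya} on Hankel operators. There an integral operator is shown to commute with a differential operator whose leading coefficient vanishes at the end point, and its eigenvalues are read off from the asymptotics of the common eigenfunctions. The classical instance of such a commutation is due to D.~Slepian and H.~O.~Pollak \cite{SP}. In our case $B$ commutes formally with the operator \eqref{eq:L} for $\kappa=0$, but a boundary term at infinity spoils this relation on its eigenfunctions. For $\kappa\ne0$ the formal commutator has rank two. It cancels the boundary term if $\kappa$ is matched with the eigenvalue.

To find the asymptotics of eigenfunctions we use Cauchy integrals, as in the theory of integrable kernels \cite{IIKS}. Identity \eqref{eq:id} below is a relation between Stokes data of the kind studied by Y.~Sibuya \cite{Si}.

Section~2 contains the commutation relation. In Section~3 it is applied to an integral equation covering both problems. The function $\Delta$ is studied in Section~4, the spectral results are derived in Section~5, and \eqref{eq:num} is proved in Section~6.

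\section{Commutator method}

{\bf 2.1.}
Let $A$ be the operator with kernel $a(x,y)$ in $L^2(\R)$. Since $\chi(D\mp2x)=e^{\pm ix^2}\chi(D)e^{\mp ix^2}$, we have $A=\chi(D-2x)-\chi(D+2x)$. Hence $A$ is self-adjoint and $\|A\|\le1$. The operator $B$ is the compression of $A$ to $L^2(\R_+)$, and a dilation transforms $T$ into $(I+\chi+A)/3$.

For $\psi\in L^2(\R)$ the function $A\psi$ is entire. Write $f^*(z)=\overline{f(\bar z)}$ and set
\[
(\CC\psi)(z)=\frac1{2\pi i}\int_{-\infty}^\infty k(z,y)\psi(y)\,dy,\qquad k(z,y)=\frac{e^{i(z^2-y^2)}}{y-z},\quad \Im z\ne0 .
\]
If $\psi$ is real and $f=\CC\psi$, then
\begin{equation}\label{eq:C}
A\psi=f+f^*,\quad f(x+i0)-f(x-i0)=\psi(x),\quad |e^{-iz^2}f(z)|\le C|\Im z|^{-1/2}.
\end{equation}

Let $L_z$ and $L_y$ denote the expression \eqref{eq:L} in the variables $z$ and $y$. For $\kappa=0$, both $L_zk$ and $L_yk$ equal
\[
-e^{i(z^2-y^2)}\big((y+z)(y-z)^{-3}+4iyz(y-z)^{-2}\big).
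\]
Therefore, for arbitrary $\kappa$,
\begin{equation}\label{eq:k}
(L_z-L_y)k(z,y)=4\kappa e^{i(z^2-y^2)} .
\end{equation}

Let $w$ be a function taking constant real values $w_\pm$ on $\R_\pm$. Suppose that
\begin{equation}\label{eq:cond}
\varphi\in C^2(\R),\qquad x\varphi,\ \varphi'\in L^\infty(\R),\qquad L\varphi\in L^2(\R).
\end{equation}
We multiply \eqref{eq:k} by $w\varphi$ and integrate by parts over $(-X,0)$ and $(0,X)$. The point $y=0$ contributes nothing because the leading coefficient of $L$ vanishes there. The contributions of $y=\pm X$ are constant multiples of
\[
y(k\varphi'-\varphi\,\partial_yk)=e^{iz^2}e^{-iy^2}(\varphi'+2iy\varphi)+O(X^{-1}).
\]
So all extra terms together have the form $(\alpha_X+o(1))e^{iz^2}$, where $\alpha_X$ does not depend on $z$. The integrals of $(L_zk)w\varphi$ and $kwL\varphi$ converge as $X\to\infty$, and hence so does $\alpha_X$. This gives the relation on which the paper is based.

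\begin{theorem}\label{th:comm}
Under assumptions \eqref{eq:cond} there is a constant $\alpha$ such that
\begin{equation}\label{eq:comm}
L\,\CC(w\varphi)-\CC(wL\varphi)=\alpha e^{iz^2},\qquad \Im z\neq0 .
\end{equation}
\end{theorem}

{\bf 2.2.}
Consider the equation $Lu=\mu u$ for $\kappa\in\R$, $\mu\in\mathbb C$. The Wronskian $\{u,v\}=z(uv'-u'v)$ of two solutions is constant. Zero is a regular singular point with both exponents equal to $0$. Thus there is a unique entire solution $\varphi_\mu(z)=\sum p_nz^n$ with $p_0=1$, namely
\begin{equation}\label{eq:series}
(n+1)^2p_{n+1}=-\mu p_n-4\kappa p_{n-1}-4p_{n-3},\qquad p_n=0\ \text{ for } n<0 .
\end{equation}
Every solution $u$ differs from $\{\varphi_\mu,u\}\varphi_\mu\ln z$ by an entire function. The reflection $z\mapsto-z$ changes the sign of $L$, so that $\varphi_\mu(-z)=\varphi_{-\mu}(z)$.

By the standard theory of irregular singular points (see \cite{Wa}), there is a solution with a differentiable asymptotic expansion
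\[
\eta_\mu(z)=e^{iz^2}z^{-1+i\kappa}\big(1+O(z^{-1})\big),\qquad -\pi/2<\arg z<\pi .
\]
It is uniform in closed subsectors and locally uniform in $\kappa,\mu$. We define the Jost function by $4iJ(\mu)=\{\varphi_\mu,\eta_\mu\}$. Then
\begin{equation}\label{eq:J}
\varphi_\mu(z)=(J(\mu)+o(1))e^{-iz^2}z^{-1-i\kappa},\qquad 0<\arg z<\pi/2 .
\end{equation}
For real $\mu$ we have
\begin{equation}\label{eq:J1}
\varphi_\mu=\overline{J(\mu)}\eta_\mu+J(\mu)\eta_\mu^*,\qquad |\arg z|<\pi/2 .
\end{equation}
In this case $J(\mu)\neq0$, and $\varphi_\mu\in L^2(\R)$ depends continuously on $(\kappa,\mu)\in\R^2$.

\medskip

{\bf 2.3.}
Let us calculate $J$. We use the classical representations
\[
\gamma(z)=\frac2{\sqrt\pi}\int_0^1\frac{t^z\,dt}{\sqrt{1-t^2}},\qquad
\ln\gamma(z-\tfrac12)=\frac12\ln\frac2z-\int_0^\infty e^{-2zt}\,\frac{1-\operatorname{sech}t}{2t}\,dt .
\]
The first one shows that $|\gamma(z)|\le\gamma(\Re z)$ and, after expansion of the square root, that $\Re\gamma(z)>0$ for $\Re z\ge0$. The second one then yields
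\begin{equation}\label{eq:c}
|c_n|\le\tfrac12(n+\tfrac12)^{-3/2}
\end{equation}
and, since $0\le\operatorname{sech}t-1+t^2/2\le5t^4/24$,
\begin{equation}\label{eq:gam}
\Big|\ln\gamma(z-\tfrac12)-\frac12\ln\frac2z+\frac1{16z^2}\Big|\le\frac5{128(\Re z)^4},\qquad \Re z>0 .
\end{equation}
By \eqref{eq:h} we have $|h_n|\le\prod_{j\ge0}(1+|\mu c_j|)$. So the sequences $h_{2n}$ and $h_{2n+1}$ converge, and $\Delta$ is continuous in $(\kappa,\mu)$ and entire of order at most $2/3$ in $\mu$. We often write simply $\Delta(\mu)$. Note that $\Delta(0)=1$ and $\Delta'(0)=\sum c_{2n}\ne0$.

Put $z=(1+i)t/2$ and $e^{-iz^2}\varphi_{-\mu}(z)=\sum a_nt^n$. The differential equation gives
\[
(n+1)^2a_{n+1}=\tfrac12(1+i)\mu a_n+2(n-i\kappa)a_{n-1}.
\]
This is the recurrence \eqref{eq:h} for $h_n=a_nb_0/b_n$, where
\[
b_n=\frac{\Gamma((n+1-i\kappa)/2)}{\Gamma(n/2+1)^2}=\frac{1+O(n^{-1})}{\Gamma((n+3+i\kappa)/2)} .
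\]
The sums of $t^n/\Gamma((n+3+i\kappa)/2)$ over even and over odd $n$ are both equivalent to $e^{t^2}t^{-1-i\kappa}$ as $t\to+\infty$, and $\sum|b_n|t^n=O(e^{t^2}/t)$. It follows that
\[
\sum a_nt^n=b_0^{-1}(\Delta(\mu)+o(1))e^{t^2}t^{-1-i\kappa}.
\]
A comparison with \eqref{eq:J} proves the next assertion.

\begin{lemma}\label{le:J}
For all $\kappa\in\R$ and $\mu\in\mathbb C$, we have $\Delta(\mu)=J(-\mu)/J(0)$.
\end{lemma}

For real $\mu$ we set
\[
R=R(\kappa,\mu)=\frac{\Delta(\mu)}{\Delta(-\mu)}=\frac{J(-\mu)}{J(\mu)},\qquad \beta=e^{-\pi\kappa}.
\]

\section{The integral equation}

Both eigenvalue problems reduce to the equation
\begin{equation}\label{eq:I}
\varphi=A(w\varphi),\qquad \varphi\in L^2(\R),
\end{equation}
with a step function $w$. In subs.~3.1 we construct its solutions, and in subs.~3.2 and 3.3 we show that there are no others.

\medskip

{\bf 3.1.}
Let $\kappa,\mu\in\R$. Define a solution of the equation $LF=\mu F$ in each half-plane by
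\[
F(z)=\frac{\eta_\mu(z)}{8\pi J(\mu)},\quad \Im z>0,\qquad\quad F(z)=\frac{\eta_{-\mu}(-z)}{8\pi J(-\mu)},\quad\Im z<0 .
\]
In both cases $\{\varphi_\mu,F\}=-(2\pi i)^{-1}$, so both branches differ from $-(2\pi i)^{-1}\varphi_\mu\ln z$ by entire functions. Therefore the jump of $F$ on $\R_\pm$ equals $v_\pm\varphi_\mu$, where $v_\pm$ are constants and $v_+-v_-=1$.

To find $v_+$, we continue the upper branch into the fourth quadrant and compare the coefficients at the growing function $e^{iz^2}z^{-1+i\kappa}$. The constant $v_-$ is found by reflection. The result is
\begin{equation}\label{eq:v}
8\pi v_+\overline{J(\mu)}=\frac1{J(\mu)}+\frac\beta{J(-\mu)},\qquad
-8\pi v_-\overline{J(-\mu)}=\frac1{J(-\mu)}+\frac\beta{J(\mu)} .
\end{equation}
The equality $v_+-v_-=1$ now reads $8\pi|J(-\mu)|^2=|R|^2+2\beta\Re R+1$. Dividing it by the same equality for $\mu=0$, we get
\begin{equation}\label{eq:id}
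2(1+\beta)|\Delta(\mu)|^2=|R|^2+2\beta\Re R+1 .
\end{equation}

Near the direction $\arg z=\pi$ the function $\eta_\mu(z)$ is a linear combination of $\eta_{-\mu}(-z)$ and $\eta^*_{-\mu}(-z)$, and $|e^{-2iz^2}|\le1$ in the second quadrant. Hence $e^{-iz^2}F(z)=O(z^{-1})$ uniformly in the upper half-plane, and likewise in the lower one. By the Cauchy formula, $F=\CC(v\varphi_\mu)$, where $v=v_\pm$ on $\R_\pm$.

Suppose that $R$ is real. Then $v_\pm$ are real, and $A(v\varphi_\mu)=F+F^*$ is an entire solution of $Lu=\mu u$. So it equals $c\varphi_\mu$. Since $F^*$ decays in the fourth quadrant, the asymptotics there give $8\pi c\overline{J(\mu)}=-\beta/J(-\mu)$. Thus $\varphi_\mu$ satisfies \eqref{eq:I} with $w=v/c$. In particular $w_+\ne w_-$, and by \eqref{eq:v}
\begin{equation}\label{eq:w}
1+w_+=-e^{\pi\kappa}R(\kappa,\mu),\qquad 1-w_-=-e^{\pi\kappa}R(\kappa,\mu)^{-1}.
\end{equation}

\medskip

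{\bf 3.2.}
Conversely, let $w_\pm$ and $\kappa$ be real numbers such that
\begin{equation}\label{eq:kappa}
w_+\ne w_-,\qquad (1+w_+)(1-w_-)=e^{2\pi\kappa},
\end{equation}
and let $\varphi\neq0$ be a solution of \eqref{eq:I}. We may assume that it is real. Put $f=\CC(w\varphi)$, so that $\varphi=f+f^*$. Since $\varphi$ is entire, both branches of $f$ continue analytically across $\R_\pm$. Near zero each of them equals
\begin{equation}\label{eq:log}
-(2\pi i)^{-1}(w_+-w_-)\varphi(z)\ln z
\end{equation}
up to an analytic function.

Fix $\theta\in(0,\pi/2)$ and set
\[
u=\begin{cases}
(1+w_+)f+w_+f^*,& -\theta<\arg z<0,\\
f,& 0<\arg z<\pi-\theta,\\
f-w_-(1-w_-)^{-1}f^*,& \pi-\theta<\arg z<\pi,\\
(1-w_-)^{-1}f,& \pi<\arg z<2\pi-\theta .
\end{cases}
\]
By \eqref{eq:C}, this function has no jumps on $\R_\pm$. Moreover,
\begin{equation}\label{eq:uu}
u+u^*=(1+w_+)\varphi\ \text{ if } |\arg z|<\theta,\qquad u+u^*=\varphi\ \text{ if } |\arg z-\pi|<\theta .
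\end{equation}
Consider $G=e^{-iz^2}z^{-i\kappa}u$. The function $f^*$ enters $u$ only where $|e^{-2iz^2}|\le1$, so that $|G|\le C|\Im z|^{-1/2}$. On each half of the line $\ell=e^{-i\theta}\R$ the jump of $G$ is a constant multiple of $z^{-i\kappa}e^{-iz^2}f^*$. Indeed, on the ray $\arg z=-\theta$ the terms with $f$ cancel precisely because of \eqref{eq:kappa}. This jump is at most logarithmic at zero and has Gaussian decay at infinity.

Subtract from $G$ the Cauchy integral of its jump over $\ell$. The difference is analytic for $z\ne0$, and the mean of its modulus over the circle $|z|=r$ is at most $Cr^{-1/2}$ for all $r>0$. All its Laurent coefficients therefore vanish, and $G$ coincides with this Cauchy integral. Hence
\begin{equation}\label{eq:as}
u(z)\sim e^{iz^2}z^{i\kappa}\sum_{j=1}^\infty G_jz^{-j},\qquad z\to\infty,
\end{equation}
in closed sectors containing neither half of $\ell$, with the same coefficients on both sides of $\ell$. This expansion can be differentiated.

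\medskip

{\bf 3.3.}
Let us check that $\varphi$ is unique up to a factor. The function $W=\{\varphi,f\}=\{f^*,f\}$ has no jumps, because the jumps of $f$ are multiples of $\varphi$. By \eqref{eq:log} it is entire, and $W(0)$ is a multiple of $\varphi(0)^2$. In each of the four sectors formed by $\ell$ and its complex conjugate, $W$ is a constant multiple of $\{u^*,u\}$. Using \eqref{eq:as} for two different values of $\theta$, we see that $W$ is bounded, and hence constant. If $\varphi(0)=0$, then $W=0$, so that $f$ is proportional to $\varphi$ in the upper half-plane. This contradicts \eqref{eq:log}. Thus no nontrivial real solution vanishes at zero, and the space of solutions is one-dimensional.

Now we apply the commutation relation. Observe that
\[
L\big(e^{iz^2}z^{i\kappa-j}\big)=e^{iz^2}\big(4i(j-1)z^{i\kappa-j+1}-(i\kappa-j)^2z^{i\kappa-j-1}\big).
\]
So $L$ preserves the form of the expansion \eqref{eq:as}, and by \eqref{eq:uu} conditions \eqref{eq:cond} hold. On the positive imaginary axis $f=u$, and both terms on the left of \eqref{eq:comm} are $o(e^{iz^2})$. Hence $\alpha=0$. Adding to \eqref{eq:comm} its conjugate, we find that $L\varphi=A(wL\varphi)$. By uniqueness, $L\varphi=\mu\varphi$ for some real $\mu$, and we may assume that $\varphi=\varphi_\mu$.

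Finally, we compare \eqref{eq:J1} with \eqref{eq:uu} and \eqref{eq:as} as $x\to\pm\infty$. This gives $(1+w_+)\overline{J(\mu)}=G_1$ and $\overline{J(-\mu)}=-\beta G_1$, whence \eqref{eq:w} follows. We summarize the results of this section.

\begin{theorem}\label{th:I}
Assume \eqref{eq:kappa}. Equation \eqref{eq:I} has a nontrivial solution if and only if \eqref{eq:w} holds for some $\mu\in\R$. In this case all solutions are multiples of $\varphi_\mu$.
\end{theorem}

\section{The characteristic function}

{\bf 4.1.}
Let $J(\mu)=0$, so that $\varphi_\mu$ is a nonzero multiple of $\eta_\mu$. The function $g(t)=\varphi_\mu(e^{i\theta}t)$ satisfies
\[
-(tg')'-4e^{4i\theta}t^3g-4\kappa e^{2i\theta}tg=e^{i\theta}\mu g .
\]
We multiply by $\bar g$, take the imaginary part and integrate over $\R_+$. For $\theta=0$ the limit of $\Im(tg'\bar g)$ at infinity is positive, whence $\Im\mu<0$. For $\theta=\pi/2$ it is negative, whence $\Re\mu>0$. For $\theta=\pi/4$ it is zero, whence $\Im(e^{\pi i/4}\mu)\le0$ if $\kappa\ge0$. Lemma~\ref{le:J} and the Hadamard theorem now show that
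\begin{equation}\label{eq:prod}
\Delta(\mu)=\prod_n(1+\mu\zeta_n),\qquad 0<\arg\zeta_n<\pi/2,
\end{equation}
where $\arg\zeta_n\ge\pi/4$ if $\kappa\ge0$. The product is infinite. Indeed, $\Delta$ is not constant, and for a polynomial $\Delta$ the right-hand side of \eqref{eq:id} would be bounded.

By \eqref{eq:prod}, for $\mu>0$ the function $|\Delta(\mu)|$ is strictly increasing and $|R|>1$. Let
\[
Y(\kappa,\mu)=\arg R(\kappa,\mu)=\sum_n\arg\frac{1+\mu\zeta_n}{1-\mu\zeta_n},\qquad Y(\kappa,0)=0,
\]
be the continuous branch of the argument. Each term increases strictly from $-\pi$ to $\pi$ as $\mu$ runs over $\R$. So for every $j\in\mathbb Z$ the equation
\[
Y(\kappa,\mu)=\pi j
\]
has a unique root $\mu_j(\kappa)$, which is continuous in $\kappa$. These are all the points where $R$ is real. We put $\rho_j(\kappa)=|R(\kappa,\mu_j(\kappa))|$. Clearly, $\rho_0=1$, $\rho_{-j}=1/\rho_j$, and $\rho_j>1$ for $j>0$.

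If $(1+\zeta)/(1-\zeta)=e^{p+iq}$, then $\sinh p+i\sin q=2\zeta/|1-\zeta^2|$. Thus $p\le q$ for $\pi/4\le\arg\zeta<\pi/2$, and
\begin{equation}\label{eq:rho}
\rho_j(\kappa)\le e^{\pi j},\qquad \kappa\ge0,\quad j>0 .
\end{equation}

\medskip

{\bf 4.2.}
Let $j>0$ be odd. Then $R=-\rho_j$ at $\mu=\mu_j$, and \eqref{eq:id} becomes
\begin{equation}\label{eq:id1}
2(1+\beta)|\Delta(\mu_j)|^2=\rho_j^2-2\beta\rho_j+1 .
\end{equation}
Since the right-hand side is positive and $\rho_j>1$, we have $\rho_j>\beta$. In this range the right-hand side increases with $\rho_j$. It follows that $\rho_1<\rho_3<\cdots$.

According to subs.~3.1, the function $\varphi=\varphi_{\mu_j(\kappa)}$ solves \eqref{eq:I} for
\begin{equation}\label{eq:wj}
1+w_+=e^{\pi\kappa}\rho_j(\kappa),\qquad 1-w_-=e^{\pi\kappa}/\rho_j(\kappa).
\end{equation}
Let $\tilde\varphi,\tilde w$ correspond to the same $j$ and to another value $\tilde\kappa$. Since $A$ is self-adjoint, $(w\varphi,\tilde\varphi)=(w\varphi,A\tilde w\tilde\varphi)=(\varphi,\tilde w\tilde\varphi)$, that is,
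\[
(w_+-\tilde w_+)\int_0^\infty\varphi\tilde\varphi\,dx+(w_--\tilde w_-)\int_{-\infty}^0\varphi\tilde\varphi\,dx=0 .
\]
Both integrals are positive if $\tilde\kappa$ is close to $\kappa$. So the increments of the two positive quantities \eqref{eq:wj} have the same sign. Their product $e^{2\pi\kappa}$ is strictly increasing, which leads to the following conclusion.

\begin{lemma}\label{le:mon}
For every $\kappa\in\R$ we have $\max(1,\beta)<\rho_1(\kappa)<\rho_3(\kappa)<\cdots$. For odd $j>0$, both functions \eqref{eq:wj} are strictly increasing in $\kappa$.
\end{lemma}

\section{Eigenvalues and eigenfunctions}

{\bf 5.1.}
We first locate the essential spectra. Put $S=\chi+A$ and
\[
N=S^2-S=A^2+\chi A+A\chi-A.
\]
The kernel of $A^2$ is
\[
\frac1{2\pi^2}\int_{-\infty}^\infty\frac{\cos(x^2-y^2)-\Re e^{i(2t^2-x^2-y^2)}}{(t-x)(t-y)}\,dt .
\]
Let $x\neq y$ and $xy\ne0$. The principal value of the first term is zero. In the second term we rotate the contour to $e^{\pi i/4}\R$. The half-residues at $t=x$ and $t=y$ give $-\frac12(\operatorname{sgn}x+\operatorname{sgn}y)a(x,y)$, which cancels the kernel of $\chi A+A\chi-A$. Consequently,
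\[
|N(x,y)|\le C\int_0^\infty\frac{e^{-2t^2}\,dt}{(t+|x|)(t+|y|)} .
\]
By the Minkowski inequality, the $L^2$-norm of this kernel over the region $|y|\ge1$ is at most $C\int_0^\infty e^{-2t^2}t^{-1/2}dt$. The kernel $N(x,y)$ is also square integrable over $|y|\le1$, because $a(x,y)$ is. Thus $N$ is a Hilbert--Schmidt operator, and we have the following lemma.

\begin{lemma}\label{le:ess}
The operator $S$ has a complete system of eigenfunctions, and $\sigma_{\rm ess}(S)\subset\{0,1\}$. In particular, $A\le I-\chi+K$ for some compact operator $K$, and the positive spectrum of $B$ is discrete.
\end{lemma}

{\bf 5.2.}
Let $\lambda>0$. The equation $B\psi=\lambda\psi$ is equivalent to \eqref{eq:I} with $w_+=1/\lambda$, $w_-=0$ and $\psi=\varphi|_{\R_+}$. Here $e^{2\pi\kappa}=1+1/\lambda$, so that $\kappa>0$. Condition \eqref{eq:w} becomes $R=-e^{\pi\kappa}$, which is \eqref{eq:main}. It means that $\mu=\mu_j(\kappa)$ for some odd $j>0$ and
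\begin{equation}\label{eq:kj}
\rho_j(\kappa)=e^{\pi\kappa}.
\end{equation}
The function $e^{\pi\kappa}/\rho_j(\kappa)$ is strictly increasing by Lemma~\ref{le:mon}. It is less than $1$ at $\kappa=0$, and by \eqref{eq:rho} it is at least $1$ at $\kappa=j$. So \eqref{eq:kj} has exactly one root. This root increases with $j$ because $\rho_j$ does. Together with Theorem~\ref{th:I} and Lemma~\ref{le:ess}, this solves the problem of Bracken and Melloy.

\begin{theorem}\label{th:B}
For every odd $j>0$, equation \eqref{eq:kj} has a unique root $\kappa_j$. These roots satisfy $0<\kappa_1<\kappa_3<\cdots$ and $\kappa_j\le j$. The positive spectrum of the operator \eqref{eq:B} consists of the infinite sequence of simple eigenvalues $(e^{2\pi\kappa_j}-1)^{-1}$. The corresponding eigenfunctions are the power series defined by \eqref{eq:series} with $\kappa=\kappa_j$, $\mu=\mu_j(\kappa_j)$. In particular,
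\[
\cBM=(e^{2\pi\kappa_1}-1)^{-1},
\]
and this value is attained at exactly one state.
\end{theorem}

By \eqref{eq:J1}, the optimal state behaves at infinity as a nonzero multiple of $x^{-1}\cos(x^2+\kappa_1\ln x-\arg J)$. Its mean momentum is therefore infinite.

\medskip

{\bf 5.3.}
We pass to the operator $T$, which is unitarily equivalent to $(I+S)/3$. Let $S\psi=s\psi$ with real $\psi$, that is, $A\psi=(s-\chi)\psi$.

If $s=0$ or $s=1$, the entire function $A\psi$ vanishes on a half-line. Then $f=-f^*$ for $f=\CC\psi$. By \eqref{eq:C}, the function $e^{-iz^2}f$ is bounded for $|\Im z|\ge1$ and is $O(e^{-2|z|^2})$ on the line $e^{-\pi i/4}\R$. The Phragm\'en--Lindel\"of principle gives $f=0$, and hence $\psi=0$.

For all other $s$, the eigenvalue equation is \eqref{eq:I} with $w=(s-\chi)^{-1}$ and $\psi=w\varphi$. Now $(1+w_+)(1-w_-)=1$, so that $\kappa=0$, and \eqref{eq:w} means that $s=R/(1+R)$. The real values of $R(0,\mu)$ are $(-1)^j\rho_j(0)$, and $s>1$ only for odd $j>0$. By Lemma~\ref{le:mon}, the largest eigenvalue corresponds to $j=1$. Finally, \eqref{eq:id1} gives $\rho_1(0)-1=2|\Delta(0,\mu_1(0))|$. This solves Tsirelson's problem.

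\begin{theorem}\label{th:T}
The spectrum of $T$ is pure point and simple. Its eigenvalues are
\[
t_j=\frac23-\frac1{3\big(1+(-1)^j\rho_j(0)\big)},\qquad j\in\mathbb Z .
\]
In the representation $(I+\chi+A)/3$ of $T$, the eigenfunctions are $(3t_j-1-\chi)^{-1}\varphi_{\mu_j(0)}$, where $\kappa=0$. In particular,
\begin{equation}\label{eq:cT}
\cT=\frac23+\frac1{6|\Delta(0,\mu_1(0))|}.
\end{equation}
\end{theorem}

{\bf 5.4.}
The two constants belong to one family of sharp bounds on backflow, valid for states that contain momenta of both signs. Let $\kappa<\kappa_1$, and define $w$ by \eqref{eq:wj} with $j=1$. By Lemma~\ref{le:mon}, $w_+>0$ and $0<w_-<1$. By Lemma~\ref{le:ess}, the spectrum of $w^{1/2}Aw^{1/2}$ is discrete above $w_-$.

Suppose that this operator has an eigenvalue $s>1$. Theorem~\ref{th:I} applies to $\tilde w=w/s$, and the corresponding value of $R$ is less than $-1$. So $\tilde w$ is given by \eqref{eq:wj} for some $\tilde\kappa$ and some odd $j>0$. By Lemma~\ref{le:mon}, the inequality $\tilde w_+<w_+$ forces $\tilde\kappa<\kappa$, while $\tilde w_-<w_-$ forces $\tilde\kappa>\kappa$. This contradiction proves the following bound.

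\begin{proposition}
Let $\kappa<\kappa_1$, and let $w_\pm$ be given by \eqref{eq:wj} with $j=1$. Then
\[
(A\psi,\psi)\le\frac1{w_+}\int_0^\infty|\psi|^2dx+\frac1{w_-}\int_{-\infty}^0|\psi|^2dx,\qquad \psi\in L^2(\R).
\]
Equality holds exactly for the multiples of $w\varphi_{\mu_1(\kappa)}$.
\end{proposition}

\section{Numerical values}

{\bf 6.1.}
The convergence in \eqref{eq:h} is slow, but it can be accelerated with an explicit error bound. Let $0\le\kappa\le0.53$ and $|\mu|\le1.62$. Put
\[
\tau=\tfrac12e^{\pi i/4}\mu,\qquad \delta=\tfrac3{16}+\tfrac16\kappa^2,\qquad r=n+\tfrac12,\qquad y=r-\tfrac13i\kappa,
\]
\[
s_n=\tau y^{-1/2}-\big(\tfrac18+\tfrac15\delta\big)\tau y^{-5/2}-\tfrac1{16}\tau^2y^{-3},\qquad
\Delta_n=h_ne^{s_{n-1}}+h_{n-1}e^{s_n}.
\]
Then $\Delta_n\to\Delta$, and by \eqref{eq:h}
\[
\Delta_{n+1}-\Delta_n=h_ne^{s_n}d_n,\qquad d_n=\mu c_n-2e^q\sinh(p/2),
\]
where $p=s_{n-1}-s_{n+1}$ and $q=(s_{n-1}+s_{n+1})/2-s_n$.

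Let $n\ge20$ and $P=\tau y^{-3/2}(1-\delta y^{-2})$. Estimate \eqref{eq:gam} and the equality $r^2(r-i\kappa)=y^3+\kappa^2y/3+2i\kappa^3/27$ give
\[
|\mu c_n-P|\le0.005r^{-9/2}+0.16r^{-11/2}.
\]
The binomial series for the powers of $y\pm1$ give
\[
|p-P+\tfrac38\tau^2y^{-4}|\le1.63r^{-11/2},\qquad |q-\tfrac38\tau y^{-5/2}|\le0.46r^{-9/2}.
\]
These two bounds imply that
\[
|pq-\tfrac38\tau^2y^{-4}|\le0.1r^{-11/2},\qquad |2e^q\sinh(p/2)-p-pq|\le0.023r^{-9/2}.
\]
Hence $|d_n|\le0.03r^{-9/2}+2r^{-11/2}$ and $\sum_{n\ge20}|d_n|<8.62\cdot10^{-7}$. Furthermore, $|e^{s_n}|<1.2$, and \eqref{eq:c} shows that $|h_n|\le1.44\max(|h_{19}|,|h_{20}|)$. It follows that
\begin{equation}\label{eq:err}
|\Delta-\Delta_{20}|<3\cdot10^{-6}\qquad\text{if}\quad |h_{19}|,|h_{20}|\le2 .
\end{equation}

We also have to fix the branch of $Y$. Since $\arg\zeta_n\ge\pi/4$, for $\mu>0$ we have
\[
\partial_\mu Y=\sum_n\big(|1+\mu\zeta_n|^{-2}+|1-\mu\zeta_n|^{-2}\big)\Im\zeta_n\le3\Im\Delta'(0)\le3\sum_n|c_{2n}|<5.5 .
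\]
Thus $0<Y<9$ for $0<\mu\le1.62$. If $\arg(-R)$ is close to zero, it therefore equals $Y-\pi$.

\medskip

{\bf 6.2.}
Put $M(\kappa)=\big(e^{\pi\kappa}(e^{\pi\kappa}-1)/2\big)^{1/2}$ for $\kappa>0$. By \eqref{eq:id1}, the difference $|\Delta(\kappa,\mu_1(\kappa))|-M(\kappa)$ has the sign of $\rho_1(\kappa)-e^{\pi\kappa}$. By Lemma~\ref{le:mon}, this is the sign of $\kappa_1-\kappa$.

Twenty steps of the recurrence \eqref{eq:h} give the table below, where $\varepsilon=\arg\big(-\Delta_{20}(\mu)/\Delta_{20}(-\mu)\big)$. The computed entries are correct to one unit in the last place, and $|h_{19}|,|h_{20}|<2$ in every row.
\[
\begin{array}{ll|ccrc}
\ \kappa&\ \mu&|\Delta_{20}(\mu)|&|\Delta_{20}(-\mu)|&10^6\varepsilon&M(\kappa)\\ \hline
0.524591&1.608533&3.3023030&0.63544&-8.0&3.3022969\\
0.524594&1.608544&3.3023245&0.63544&8.5&3.3023317\\
0&1.54747&3.9034129&0.44323&-8.6&\\
0&1.54748&3.9034432&0.44323&8.9&
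\end{array}
\]
By \eqref{eq:err}, $|Y-\pi-\varepsilon|$ is less than $5.7\cdot10^{-6}$ in the first two rows and less than $7.6\cdot10^{-6}$ in the last two. So $\mu<\mu_1(\kappa)$ in the first and third rows, and $\mu>\mu_1(\kappa)$ in the other two.

Recall that $|\Delta(\mu)|$ is increasing for $\mu>0$. The first row shows that $|\Delta(\kappa,\mu_1(\kappa))|>M(\kappa)$, and the second row gives the opposite inequality. Hence
\[
0.524591<\kappa_1<0.524594 .
\]
The last two rows give $3.9034097<|\Delta(0,\mu_1(0))|<3.9034463$. It remains to use Theorem~\ref{th:B} and formula \eqref{eq:cT}.

\begin{proposition}
The constants $\cBM$ and $\cT$ satisfy the bounds \eqref{eq:num}.
\end{proposition}

\end{document}
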